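# NRQCD: How Universal Are the Production Matrix Elements?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Color octet production matrix elements can be universal only if they are insensitive to the directions of the partons which recoil against the heavy pair. This has been verified through two loops and is conjectured to hold in general. I show, to all orders, that any such sensitivity of the underlying gluonic correlators carries a factor of the beta function. This explains the two-loop results and gives an exact relation between production and decay at the critical point of QCD. I then calculate the leading sensitivity for P-wave onia and find that it does not vanish. The polarized matrix elements contain a direction dependent logarithm at three loops. The unpolarized matrix element is universal through three loops, but depends on the angle between two recoiling jets at four. For Coulombic onia these are logarithms of the binding energy, which no short distance coefficient can absorb.

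---

The NRQCD description of onium production [1] is predictive because a few matrix elements are supposed to serve for all processes. Rothstein's review [2] identified this universality, together with polarization, as the decisive test of the formalism. It also stressed that such tests probe factorization as well as the velocity expansion.

Nayak, Qiu and Sterman [3] later made the theoretical question precise. An octet matrix element must be completed by a lightlike Wilson line, which represents the recoiling color. Factorization then requires that its long distance behavior be independent of the direction of this line. They verified this at two loops, and their conclusion was confirmed in [4,5]. The authors of [4] noted that no principle behind the result was known. The matrix elements have since been reduced to gluonic correlators [6,7], but the question has remained open beyond two loops. An all-order proof was proposed in [8], on the premise that a lightlike charge produces a pure gauge field. We will see that this premise fails once the coupling runs.

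I will first show that the missing principle is conformal symmetry. I will then use this fact to find the first direction dependent terms, eqs. (3.11) and (3.13). The analysis is perturbative and concerns outgoing recoil partons, as in $e^+e^-$ annihilation or fragmentation.

## 1. The Effective Theory

I work in $d=4-2\epsilon$ dimensions with $n_f$ massless quarks and $D_\mu=\partial_\mu+igA_\mu$. The notation is

$$a_s=\frac{\alpha_s}{4\pi},\qquad \beta_0=\frac{11}{3}C_A-\frac23n_f,\qquad N_A=N_c^2-1=2C_AC_F .$$

As in [3], "$n$ loops" means order $\alpha_s^n$. Angle brackets on indices denote the symmetric traceless part.

Consider an octet S-wave pair created at rest at the origin. The recoiling partons are Wilson lines along $n_k=(1,\hat n_k)$, with color generators $T_k^a$. Call their product $\Phi$. Their color states $|b\rangle$ are orthonormal and transform in the adjoint representation. I will call the number, directions and colors of the lines a *configuration*. The matrix elements of [3] have a single adjoint line.

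The pair propagates as a static adjoint line $\Phi_0$ until a dipole interaction $\mathbf r\cdot g\mathbf E$ turns it into a P-wave singlet [9]. Define

$$O^{bj}(t)={\rm T}\big[gE^{ej}(t,\mathbf 0)\,\Phi_0^{eb}(t,0)\big].$$

After summing over the unobserved radiation, the light fields enter through

$$G^{ij}(t',t)=\sum_{a,b}\langle0|\langle a|\,\Phi^\dagger\,O^{ai\dagger}(t')\,O^{bj}(t)\,\Phi\,|b\rangle|0\rangle .\tag{1.1}$$

Time ordering places $\Phi$ next to the vacuum because no point on a lightlike line lies in the future of the positive time axis.

When $mv^2\gg\Lambda_{QCD}$ the bound state $H$ is Coulombic and the rest of the amplitude is calculable. If $h_o$ is the octet Hamiltonian, this factor is

$$\langle H|\,r^j\,e^{-i(h_o-E_H)t}\,|\mathbf r=0\rangle=\frac{2it}{m}\,\partial_j\psi_H^*(0)\,w(t).\tag{1.2}$$

This equation defines $w$, and free propagation at short times gives $w(0)=1$. For a state with orbital polarization $\varepsilon^i$, the octet matrix element at leading order in $v$ is thus proportional to $|R'(0)|^2\,\varepsilon^i\varepsilon^{j*}\mathcal E^{ij}/m^2$, where

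$$\mathcal E^{ij}=\frac3{N_c}\int dt\,t\int dt'\,t'\;w^*(t')\,w(t)\,G^{ij}(t',t).\tag{1.3}$$

The unpolarized matrix element is

$$\langle O_8^{\chi_0}({}^3S_1)\rangle=\frac{|R'(0)|^2}{6\pi m^2}\,\mathcal E^{ii}.$$

For one line and $w=1$, eq. (1.3) is the correlator introduced in [6] for strongly coupled onia.

The function $w$ cuts off the integrals at $t\sim1/\omega$, where $\omega$ is of order the binding energy. I assign times below $t_0\ll1/\omega$ to the short distance coefficients, and write $L=\ln(1/\omega t_0)$. At one loop the logarithm is [1,6]

$$\mathcal E^{ij}=\frac{4C_F\alpha_s}{\pi}\,L\,\delta^{ij}.\tag{1.4}$$

A configuration dependent constant in $\mathcal E^{ij}$ would be harmless, since it could be moved into the coefficient of the singlet P-wave operator. Universality requires that the dependence on $\omega$ be the same for every configuration.

We will need one further property of $w$, namely the number

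$$\eta=-\frac2\pi\,{\rm Im}\int_0^\infty\frac{dt}{t}\,w(t).\tag{1.5}$$

For a bound state $h_o-E_H\ge|E_H|>0$. Hence $w$ is analytic and decays in the lower half plane, and it is real on the negative imaginary axis. When we rotate the contour to that axis, the only imaginary part is the $-i\pi/2$ from the small quarter circle at the origin. Thus $\eta=1$ for every Coulombic P-wave state. If $w$ is replaced by a real cutoff function, then $\eta=0$.

## 2. Production at the Critical Point

### 2.1 The universality of the correlator

The $d$-dimensional beta function vanishes at

$$\epsilon=\epsilon_*=-\beta_0a_s-\beta_1a_s^2-\dots$$

I will show that at this point $G^{ij}$ is the same for all configurations. Besides the operator product expansion and the usual factorization of collinear subgraphs, I use three published results.

1. Up to BRST exact and equation of motion terms, the conformal variation of the renormalized action is proportional to the $d$-dimensional beta function. At $\epsilon_*$ a local operator therefore transforms with its scaling dimension, apart from possible operators of one lower dimension [10].

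2. In a cut product of Wilson lines from a common point, with a collinear safe measurement, the collinear singularities cancel. The remaining ultraviolet divergences are logarithmic and come from the common point. They are removed by a matrix which mixes configurations with different numbers of lines. By unitarity, this matrix acts trivially on anything which is independent of the configuration [11].

3. The operator $gE$ at the end of a static adjoint line renormalizes multiplicatively, with scaling dimension $\Delta=2+O(a_s^2)$ [12].

From here on $G$ is renormalized in $\overline{\rm MS}$.

Consider the special conformal transformation generated by

$$\xi^\mu=2x^0x^\mu-x^2\delta^\mu_0 .$$

On the time axis it is $t^2\partial_t$. On any null ray from the origin it is $2x^0x^\mu$, which is tangent to the ray. So it only reparametrizes each Wilson line in (1.1). This would be false for a moving timelike recoil line. The far ends of the lines play no role, because the parts outside the past light cones of the insertions cancel between $\Phi^\dagger$ and $\Phi$.

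In the bare theory the variation amounts to a change of coupling, $\delta g_0^2\propto\epsilon\,x^0g_0^2$. This change is real and is the same on both sides of the cut. By result 1, it can contribute at $\epsilon_*$ only where the operator itself generates poles. There are three such places.

- **The insertions.** Here the dimension 2 is replaced by $\Delta$, which includes the wave function renormalization of the static line. There is no inhomogeneous term, since no gauge covariant adjoint operator has dimension one.

- **The lightlike lines.** The insertions lie at a finite distance from every ray. A subgraph collinear to a ray therefore couples to the rest of the graph only through its total color. It factors into a Wilson line times the sum over its own cuts. This sum is one by unitarity, which also holds for a real, position dependent coupling. Its variation vanishes.

- **The origin.** The divergence here is logarithmic, so the extra factor of $x^0$ removes it.

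The Ward identity is therefore

$$\big[t^2\partial_t+t'^2\partial_{t'}+2\Delta(t+t')\big]\,G^{ij}(t',t)=0 .\tag{2.1}$$

Let $\tau=i(t'-t)+0$. Eq. (2.1) says that $\tau^{2\Delta}G^{ij}$ depends on the times only through $y=1/t-1/t'$. By dimensional analysis it is then a polynomial in $\ln(|y|/\mu)$, at each order in $a_s$ and for each sign of $y$.

Now let $t'\to t$ at fixed $t$, so that $y\to0$. The product of the two insertions can be expanded in local operators on the adjoint line. The leading operator is the identity. Its coefficient has the form $C\delta^{ij}/\tau^{2\Delta}$ and does not depend on the distant lines. Its expectation value is also independent of them, because $\Phi^\dagger\Phi=1$. All other operators are suppressed by powers of $\tau$.

A polynomial in $\ln|y|$ which has a limit as $y\to0$ is a constant. Hence, for all $t,t'>0$ and every configuration,

$$G^{ij}(t',t)=\frac{C\,\delta^{ij}}{\tau^{2\Delta}}\qquad(\epsilon=\epsilon_*).\tag{2.2}$$

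There is no additional contact term. The only one allowed by (2.1) and dimensional analysis is as singular as the identity term, so the operator product expansion fixes it too.

The argument extends to any number of electric or magnetic insertions at distinct times, such as those needed for the $J/\psi$. Take the difference between two configurations and multiply it by $\prod_i t_i^{2\Delta_i}$. The result depends only on differences of the $1/t_i$, and it is homogeneous up to logarithms. It thus equals its own leading short distance singularity, which cancels in the difference.

### 2.2 The relation to decays

Decay matrix elements involve the vacuum correlator

$$\langle0|\,gE^{ai}(t')\,\Phi_0^{ab}(t',t)\,gE^{bj}(t)\,|0\rangle=\delta^{ij}D(\tau),$$

in which the adjoint line runs between the insertions. At the critical point $D=C_D/\tau^{2\Delta}$.

In Euclidean space, map the segment conformally onto an arc of a circle, taking $i$ and $j$ normal to its plane. The correlator becomes $C_D/({\rm chord})^{2\Delta}$ for an arc of any length. Now let the arc close. The insertions approach each other across a singlet gap, exactly as in (1.1), and the identity operator leaves a closed circular loop behind. Thus $C_D=CW$, where $W$ is the circular adjoint Wilson loop normalized to one at tree level. This role of the circular loop is familiar from the theory of conformal defects [13]. We obtain

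$$G^{ij}=\delta^{ij}\,\frac{D(\tau)}{W}\qquad(\epsilon=\epsilon_*).\tag{2.3}$$

We can test this relation against a full QCD calculation. At one loop,

$$W=1-\frac{g^2C_A}{4\pi}\int_0^{2\pi}\frac{\cos\theta\;d\theta}{4\sin^2(\theta/2)}=1+\pi C_A\alpha_s ,$$

where the power divergence vanishes in dimensional regularization. For $N_c=3$ and $\mu\tau=2e^{-\gamma_E}$,

$$D=\frac{128a_s}{\tau^4}\Big[1-2\epsilon+a_s\Big(\frac{28}3+4\pi^2+\frac29n_f\Big)+\dots\Big].$$

The $O(\epsilon)$ term comes from the free propagator. The $O(a_s)$ term is eq. (5.6) of the last paper in [12], with its renormalization group factor $1+12\pi^2a_s/\beta_0$ removed. Setting $\epsilon=-\beta_0a_s$ and dividing by $W$ gives $C\propto a_s(1+\gamma_1a_s)$, with

$$\gamma_1=\frac{94}3-8\pi^2-\frac{10}9n_f .\tag{2.4}$$

Anomalous dimensions in $\overline{\rm MS}$ do not depend on $\epsilon$, and $\Delta=2$ to this order. So $\gamma_1$ is the relative two-loop correction to the mixing between the octet and singlet matrix elements. The two-loop poles must then be proportional to $\beta_0/\epsilon^2-\gamma_1/\epsilon$.

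The poles extracted from the gluon fragmentation function, eq. (3.9) of [5], are proportional to

$$\frac{9\beta_0}{2\epsilon^2}+\frac{5n_f+(12\pi^2-47)N_c}{\epsilon}.$$

The ratio of the single to the double pole agrees exactly with (2.4).

## 3. Onium Production in Four Dimensions

Let $X=\sum_{n\ge2}a_s^nX_n(\epsilon)$ be the difference of $G^{ij}$ between two configurations. The traceless part of $G^{ij}$ is such a difference, between a configuration and its rotational average.

The $X_n$ are regular at $\epsilon=0$, and $X$ vanishes at $\epsilon=\epsilon_*$. As a power series, $X$ is therefore divisible by $\epsilon-\epsilon_*$:

$$X=\big(\epsilon+\beta_0a_s+\beta_1a_s^2+\dots\big)\,Y,\qquad Y=O(a_s^2).\tag{3.1}$$

In four dimensions, then, all dependence on the configuration carries a factor of the beta function. In particular,

$$X_2(0)=0,\qquad X_3(0)=\beta_0\,X_2'(0).\tag{3.2}$$

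The first equation is two-loop universality, for any number of lines. The second gives the three-loop term from a two-loop calculation, a device used for other quantities in [14]. Counterterms do not enter $X_2$, since the one-loop correlator is independent of the configuration.

### 3.1 The direction dependent graphs

I use Feynman gauge. The retarded Green function is $\pi^\epsilon(x^2)^{\epsilon-1}/[2\pi\Gamma(\epsilon)]$. Integrating it along line $k$ gives, inside the light cone,

$$gA^c_\mu=T_k^c\;\alpha\big(\sqrt{x^2}\big)\,\frac{n_{k\mu}}{n_k\cdot x},\qquad \alpha(t)=\frac{g_0^2\,(\pi t^2)^\epsilon}{4\pi\,\Gamma(1+\epsilon)} .\tag{3.3}$$

Write the electric field as $gE^{cj}=T_k^c\,e_k^j$. On the time axis,

$$e_k^j=-\frac{2\epsilon\,\alpha(t)}{t^2}\,\hat n_k^j,\qquad \partial_ie_k^j=\frac{2\epsilon\,\alpha(t)}{t^3}\big(\delta^{ij}-\hat n_k^i\hat n_k^j\big).\tag{3.4}$$

The potential is pure gauge only when $\alpha$ is constant.

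At two loops there are at most two attachments to the lightlike lines. Graphs in which these are joined to each other cancel by unitarity.

**Two attachments.** Each insertion is joined to a lightlike line. If the two lines are different, the sum over cuts gives the product of their retarded fields.

If they are the same line, define the color stripped Wightman functions

$$P_1=g^2\langle E^j(t)\;n\!\cdot\!A(\lambda n)\rangle,\qquad P_2=g^2\langle E^i(t')\;n\!\cdot\!A(\lambda'n)\rangle .$$

Expanding $\Phi$ and $\Phi^\dagger$, we find that the coefficient of $T^bT^a$ is

$$K=\int_0^\infty\! d\lambda\,d\lambda'\,\Big[P_1^*P_2-\theta(\lambda-\lambda')P_1P_2-\theta(\lambda'-\lambda)P_1^*P_2^*\Big],\tag{3.5}$$

and that of $T^aT^b$ is $K^*$. Their sum is

$$K+K^*=-\int d\lambda\,d\lambda'\,(P_1-P_1^*)(P_2-P_2^*)=e^i(t')\,e^j(t).$$

These graphs therefore give

$$\frac12\sum_{k,l}\sum_{a,b}\langle a|\{T_k^a,T_l^b\}|b\rangle\,e_k^i(t')\,e_l^j(t)\;-\;iC_AN_A\sum_kc_k\,{\rm Im}\,K_k .\tag{3.6}$$

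Here the weights $c_k$ are defined by

$$-if^{abc}\langle a|T_k^c|b\rangle=-C_AN_A\,c_k .$$

Color conservation gives $\sum_kc_k=1$. A single gluon has $c=1$, and a light quark pair has $c_1=c_2=\frac12$.

Graphs with one attachment are also proportional to $c_k$, while the first term in (3.6) is of order $\epsilon^2$. So at order $\epsilon$ the configuration dependence is a sum of single line terms with weights $c_k$. The trace of each is independent of $\hat n_k$ by rotational invariance. It follows from (3.2) that **the unpolarized correlator is universal through three loops.**

The traceless part is proportional to

$$Q^{ij}=\sum_kc_k\Big(\hat n_k^i\hat n_k^j-\frac13\delta^{ij}\Big),$$

and we may compute its coefficient with a single adjoint line.

**One attachment.** These graphs give the linear response of $\langle O^\dagger O\rangle$ to the field (3.3). The traceless part involves only the quadrupole harmonic of this field in $\hat n$. That harmonic vanishes on the time axis, so the static line and the nonlinear term in $E$ drop out. Only the three-gluon vertex remains.

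Inside the cone the quadrupole field obeys $\partial^2A=\partial\cdot A=0$, since the divergence of (3.3) does not depend on $\hat n$. We may use background Feynman gauge, because its extra vertex contains the divergence of the gluon field, which has no contraction with $E$.

The response is antisymmetric in $a,b$ and symmetric in $i,j$. Hermiticity gives $G^{ij}(t',t)^*=G^{ji}(t,t')$. The real part of this contribution is therefore half the commutator $g^2[E^{ai}(t'),E^{bj}(t)]$. The commutator depends only on the background in the causal diamond between the two points, where there are no sources.

Go to Euclidean coordinates with $x_4=it$ and $z=x-y$. Let $\mathcal F_{\mu\nu}=[D_\mu,D_\nu]$ in the adjoint representation, so that $\mathcal F_{4j}=gE^{cj}T^c$. To first order in the background, the singular part of the propagator is [15]

$$\Pi_{\mu\nu}=\delta_{\mu\nu}\,S(z)\,U(x,y)+\Lambda(z)\int_0^1du\;\mathcal F_{\mu\nu}(y+uz),$$

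where $U$ is the straight Wilson line and

$$S=\frac{\Gamma(1-\epsilon)}{4\pi^{2-\epsilon}(z^2)^{1-\epsilon}},\qquad\partial_\mu\Lambda=-z_\mu S .$$

This is easily verified. For $z\ne0$, $D^2$ annihilates the first term and turns the second into $-2S\mathcal F_{\mu\nu}(x)$. Hence $(D^2+2\mathcal F)\Pi=0$.

Now form the two field strengths $F_{4i}$ and $F_{4j}$, and set $z=(\mathbf 0,\tau)$. With $\bar u=1-u$, we have $D^y_jU=\int du\,\bar u\,z_\rho\mathcal F_{\rho j}$. The components $\Pi_{44}$, $\Pi_{i4}$ and $\Pi_{4j}$ then contribute $u\bar u$, $-\bar u$ and $-u$, respectively, times $\tau S\,\partial_i\mathcal F_{4j}$. The terms with undifferentiated $\Lambda$ cancel in the symmetric part. Including the sign from continuing $F_{4i}F_{4j}$ to $E^iE^j$,

$$\langle E^{\langle i}E^{j\rangle}\rangle=\tau S(\tau)\int_0^1du\,(1-u\bar u)\;T^c\,\partial^{\langle i}gE^{j\rangle c}(y+uz)+\text{regular}.$$

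The commutator is the difference between the values at $\tau=i(t'-t)\pm0$. The regular part drops out, and $g_0^2\,\tau S$ becomes $2\epsilon\,\alpha(|t'-t|)/|t'-t|$.

Insert (3.4) and the color factor $-C_AN_A$, and add the first term of (3.6). With $s=\bar ut+ut'$, the result is exact in $\epsilon$:

$${\rm Re}\,G^{\langle ij\rangle}=2\epsilon^2C_AN_A\,\hat n^{\langle i}\hat n^{j\rangle}\left[\frac{\alpha(|t'-t|)}{|t'-t|}\int_0^1du\,(1-u\bar u)\frac{\alpha(s)}{s^3}-\frac{\alpha(t)\,\alpha(t')}{t^2t'^2}\right].\tag{3.7}$$

Since $\epsilon|t'-t|^{2\epsilon-1}\to\delta(t'-t)$ and $\int_0^1(1-u\bar u)\,du=\frac56$, this contains a term of order $\epsilon$:

$${\rm Re}\,G^{\langle ij\rangle}=\frac53\,\epsilon\,\alpha_s^2\,C_AN_A\,\hat n^{\langle i}\hat n^{j\rangle}\,\frac{\delta(t'-t)}{t^3}+O(\epsilon^2).$$

**The imaginary part.** This part is odd under $t\leftrightarrow t'$, and we will need only its limit for $t\ll t'$. At leading power in that limit, $E(t)$ emits a gluon of frequency $1/t$. If the lightlike line reabsorbs it in the amplitude, the color factor is $T^b|b\rangle=0$. The static line does not couple to transverse gluons. So the gluon crosses the cut, in some direction $\hat k$, and ends on the lightlike line in the conjugate amplitude. The polarization sum gives the angular weight

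$$v^j=\frac{\hat n^j-\hat k^j\,(\hat k\cdot\hat n)}{1-\hat k\cdot\hat n}.$$

The gluon and the line now carry opposite color charges. At the much later time $t'$, the second insertion sees the sum of their retarded fields, which is proportional to $\hat n^i-\hat k^i$.

The $\hat n^i$ term is the graph (3.5) with $\lambda\ll\lambda'$, where

$$K\to\int d\lambda\,P_1^*\int d\lambda'\,(P_2-P_2^*).$$

The integrand $P_1$ is proportional to $t\,(2\lambda t-t^2+i0)^{\epsilon-2}$. Its integral is therefore $e^{i\pi\epsilon}$ times a real number, and the same holds for $P_2$. Since ${\rm Re}\,K$ is already known, this fixes

$$K\to\tfrac12\,e^i(t')\,e^j(t)\,(1+i\cot\pi\epsilon).$$

The relative size of the $\hat k^i$ term follows from the angular averages

$$\overline{v^j}=\hat n^j,\qquad\overline{\hat k^iv^j}=\frac{\hat n^{\langle i}\hat n^{j\rangle}}{d-2}.$$

Thus, up to powers of $t/t'$,

$$G^{\langle ij\rangle}\to-2\epsilon^2C_AN_A\,\hat n^{\langle i}\hat n^{j\rangle}\,(1+i\cot\pi\epsilon)\Big(1-\frac1{d-2}\Big)\frac{\alpha(t)\,\alpha(t')}{t^2t'^2}.\tag{3.8}$$

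This provides a check on both calculations. For $t\ll t'$ the $u$ integral in (3.7) tends to $\alpha(t)/[(d-2)t^2t']$. The background field result then reproduces the real part of (3.8) for arbitrary $d$.

We now collect the terms of order $\epsilon$ and use (3.2) to replace $\epsilon$ by $\beta_0a_s$. With $\sigma=\ln(t'/t)$, the four-dimensional correlator is

$$G^{\langle ij\rangle}=\frac{\beta_0C_AN_A\,\alpha_s^3}{4\pi}\,\frac{Q^{ij}}{t^2t'^2}\Big[\frac53\,\delta(\sigma)-\frac i\pi\,\phi(\sigma)\Big]+O(\alpha_s^4).\tag{3.9}$$

Here $\phi$ is a real, odd distribution which approaches ${\rm sign}\,\sigma$ exponentially at large $|\sigma|$.

### 3.2 The polarized matrix elements

Insert (3.9) into (1.3). The measure becomes $d\ln t\;d\ln t'$, and the delta function gives $\frac53L$.

The difference $\phi-{\rm sign}\,\sigma$ gives no logarithm. It is odd and of short range in $\sigma$, while $w^*(t')w(t)\to1$ at small times. The sign function gives

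$$\frac2\pi\int_{t_0<t<t'}\frac{dt}{t}\frac{dt'}{t'}\;{\rm Im}\big[w^*(t')\,w(t)\big]=\eta L+O(1),$$

with $\eta$ defined in (1.5). Therefore

$$\mathcal E^{\langle ij\rangle}=\frac{5+3\eta}{2\pi}\,\beta_0C_AC_F\,\alpha_s^3\,\big[L+O(1)\big]\,Q^{ij}+O(\alpha_s^4).\tag{3.10}$$

For a Coulombic state $\eta=1$, and the three-loop logarithm is

$$\boxed{\;\mathcal E^{\langle ij\rangle}=\frac4\pi\,\beta_0C_AC_F\,\alpha_s^3\,\ln\frac1{\omega t_0}\;\sum_kc_k\Big(\hat n_k^i\hat n_k^j-\frac13\delta^{ij}\Big).\;}\tag{3.11}$$

Radiative corrections to the potentials or to the dipole vertex cannot change this result. At this order they multiply the one- and two-loop correlators, which are isotropic.

Eq. (3.11) is a counterexample to direction independence, even for the single line of [3]. Consider an $h_Q$ produced from a ${}^1S_0$ octet pair. Its matrix element depends on the angle between its polarization and the Wilson line, through a logarithm of the binding energy. The difference between the longitudinal and transverse logarithms, relative to the one-loop logarithm (1.4), is $\beta_0C_A\alpha_s^2$.

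### 3.3 The unpolarized matrix element

One might hope that universality survives in the sum over polarizations. To see that it does not, it is enough to find one gauge invariant term which depends on the angle between two lines. I will use the coefficient of $n_f^2\alpha_s^4$. This calculation does not rely on conformal symmetry.

At this order a graph touching two different lightlike lines can contain two quark loops only as bubbles in the two-attachment graphs of section 3.1. Any other such graph has at most one quark loop. Counterterms at the origin do not contribute, since those with two powers of $n_f$ multiply the configuration independent one-loop term.

The sum over cuts again gives a product of retarded fields. An undressed field vanishes on the axis at $\epsilon=0$, so each field must carry one bubble.

A bubble multiplies the propagator by $-\beta_0a_s\ln(-k^2/\mu^2)$ plus a constant, with $\beta_0\to-\frac23n_f$. Write the logarithm as the derivative of $(\mu^2/(-k^2))^u$ at $u=0$. This power multiplies the potential (3.3) by $(\mu^2x^2)^u$, times a constant $1+O(u)$. It thus acts as $\epsilon=u$ does in (3.4), and

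$$e_k^j(t)=\frac{n_f\,\alpha_s^2}{3\pi}\,\frac{\hat n_k^j}{t^2}.\tag{3.12}$$

So in four dimensions a lightlike charge produces a nonzero field inside its light cone.

Take a light quark and antiquark with opening angle $\theta$ in the onium rest frame. Their color state is the matrix $|b\rangle=\sqrt2\,t^b$, so that

$$T_1^b|b\rangle=-T_2^b|b\rangle=\sqrt2\,C_F\,\mathbf 1 .$$

The terms with $k\neq l$ in (3.6) then have the total color factor $-4C_F^2N_c$. The complete angle dependent part at order $n_f^2\alpha_s^4$ is

$$\boxed{\;\delta\mathcal E^{ii}=-\frac{4\,n_f^2C_F^2\,\alpha_s^4}{3\pi^2}\,\cos\theta\;\left|\int_{t_0}^\infty\frac{dt}t\,w(t)\right|^2,\;}\tag{3.13}$$

where the last factor is $L^2+O(L)$. By section 3.1, four loops is the first order at which the unpolarized matrix element depends on the configuration.

## 4. Conclusions and Outlook

The direction independence found at two loops is a consequence of conformal symmetry. At the critical point it holds to all orders, and the production correlator is the decay correlator divided by a circular Wilson loop. In four dimensions the running of the coupling breaks it, at three loops for polarized P-wave onia and at four loops for unpolarized ones. The condition which [3] identified as necessary for factorization therefore fails in the heavy quark limit, where the matrix elements can be calculated. Beyond these orders the matrix elements must retain information about the recoiling color.

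Three limitations should be kept in mind.

- I have calculated logarithms of a physical infrared scale. I have not calculated the three-loop poles of on-shell quark matrix elements. In those, the $O(\epsilon)$ terms of section 3.1 multiply other poles, so the residues need not equal the coefficients found here.

- For charmonium, the integral (1.3) extends to nonperturbative times. Eq. (3.10) with $\eta=0$ gives the contribution of the perturbative region. I cannot exclude that later times compensate for it.

- The explicit coefficients apply to P-wave states. For the $J/\psi$ I have shown only that any configuration dependence of the correlators carries a factor of the beta function.

The relative size $\beta_0C_A\alpha_s^2$ of the polarized term is about one for $\alpha_s=0.2$ and $n_f=3$. A single coefficient is not a prediction at such couplings, but it gives little reason to assume that the effect is negligible. Fits to $\chi_c$ and $\chi_b$ polarization could test for it by allowing a traceless part in $\mathcal E^{ij}$. The next calculation should be the corresponding term in the ${}^1S_0$ octet matrix element of the $J/\psi$, whose contribution is usually taken to be unpolarized.
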